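\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Equilibrium and Stability of $N$ Unequal Bodies in Circular Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all equilibrium solutions of the relativistic $N$-body problem on a
circle in $R=T$ gravity, for arbitrary masses, charges and cosmological
constant. Neutral bodies can be placed in equilibrium whatever their masses.
Charged bodies can if and only if $N$ explicit inequalities hold. The nonlinear
motion near equilibrium is obtained in closed form. With one exceptional
solution set aside, it shows that a neutral equilibrium is stable precisely when
it expands without bound. We also prove that equilibria exist for every dilaton
potential.
\end{abstract}

\maketitle

In circular gravity a $(1+1)$-dimensional universe is closed, each of its
spatial slices being a loop. The better known lineal theory, whose slices are
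infinite lines, has long served as a laboratory for black holes and quantum
gravity \cite{GKV}. Having no gravitational radiation, it also makes the
relativistic problem of motion tractable. The version usually employed for this
purpose is $R=T$ theory, in which the curvature is sourced by the trace of the
stress-energy. Its $N$-body problem on the line has a Hamiltonian formulation
\cite{OR}. The motion of two bodies is known exactly \cite{2bd}, also with a
cosmological constant and charges \cite{2bdext}, and that of three bodies
displays chaos \cite{3bd}.

Far fewer solutions are available on the circle. Mann set up the canonical
theory and solved it for one body \cite{circle}. Kerner and Mann \cite{KM} then
found a dynamical equilibrium of $N$ equal, evenly spaced masses. They described
it as unstable, expected a large positive cosmological constant to prevent
clumping, and asked whether equilibria exist for a general dilaton potential. A
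sequel \cite{KM2} added charges, for equal masses and an electric field of
uniform magnitude. It also attempted the case of two unequal masses, and reported
an obstruction suggesting that the masses must be equal. The equilibria
presented in a recent review \cite{review} are still those of equal masses.

Here we solve the equilibrium problem of $R=T$ theory for all masses and
charges, and find that there is no such obstruction. We give a necessary and
sufficient condition for an equilibrium to exist, list all equilibria, and
determine which of them keep the ratios of the separations fixed. We then answer
the question of Ref.~\cite{KM} by constructing equilibria for an arbitrary
dilaton potential. Finally we solve the perturbed $R=T$ problem without
linearizing, and obtain the exact threshold for stability.

Our tools are familiar ones. We treat the bodies as thin walls
\cite{Israel,MannRoss} and use the conformal rescalings and vacuum solutions of
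dilaton gravity \cite{GKV,generic}. Assembling a closed universe from cells goes
back to Lindquist and Wheeler \cite{LW}, and is exact in $2+1$ dimensions
\cite{Brill}. A closed Jackiw-Teitelboim universe containing one particle was
constructed by matching in Ref.~\cite{UWZ}.

The action for $N$ bodies with masses $m_a>0$ and charges $e_a$ is
\begin{equation}
I=\int d^2x\sqrt{-g}\left\{\frac{1}{2\kappa}\left[\Psi R+\frac12(\nabla\Psi)^2
+2V(\Psi)\right]-\frac14\mathcal{F}_{\mu\nu}\mathcal{F}^{\mu\nu}\right\}
-\sum_a\int\left(m_a\,ds_a-e_a\mathcal{A}_\mu dz_a^\mu\right),
\label{action}
\end{equation}
where $\Psi$ is the dilaton, $\mathcal{F}=d\mathcal{A}$, $s_a$ is proper time
and $\kappa$ is the gravitational coupling. Until further notice $V=\Lambda/2$
is constant, which gives $R=T$ theory.

We number the bodies cyclically from left to right, and call the region between
bodies $a$ and $a+1$ gap $a$. The metric and dilaton are continuous and periodic,
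and are smooth in each gap up to its edges. The symbol $\Delta$ denotes the jump
across a body, right minus left. As in Ref.~\cite{KM2}, a discontinuous quantity
is evaluated on a worldline by taking the mean $\langle\cdot\rangle$ of its two
limits.

Maxwell's equations make the electric field a constant $E_a$ in gap $a$, with
$E_a-E_{a-1}=e_a$, so that the total charge vanishes. We define
\begin{equation}
\Lambda_a=\Lambda-\kappa E_a^2,\qquad \mu_a=\frac{\kappa m_a}{4},\qquad
\alpha_a=\frac{e_a(E_{a-1}+E_a)}{2m_a}=\frac{\Lambda_{a-1}-\Lambda_a}{8\mu_a}.
\label{defs}
\end{equation}
The remaining field equations are
\begin{gather}
R=\nabla^2\Psi,\qquad \langle k_a\rangle=\alpha_a,\label{eom1}\\
\frac12\nabla_\mu\Psi\nabla_\nu\Psi-\nabla_\mu\nabla_\nu\Psi
-g_{\mu\nu}\left[\frac14(\nabla\Psi)^2-\nabla^2\Psi\right]
=\kappa T_{\mu\nu}+\frac{\Lambda-\kappa E^2}{2}\,g_{\mu\nu}.\label{eom2}
\end{gather}
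Here $k_a$ is the rightward proper acceleration of body $a$, and
$T_{\mu\nu}=\sum_a m_au_\mu u_\nu\delta_a$, with $u$ the unit tangent to the
worldline and $\delta_a$ the delta function of proper distance from it. A jump
in $k_a$ contributes $-2\Delta k_a\,\delta_a$ to $R$.

These equations simplify in terms of $\phi=e^{\Psi/2}$ and $\hat g=\phi^2g$.
Since $\hat R=\phi^{-2}(R-\nabla^2\Psi)$, the metric $\hat g$ is flat, even at
the bodies. In particular each worldline has the same $\hat g$-acceleration
$\hat k_a$ on its two sides. Up to multiples of the metric, the left side of
(\ref{eom2}) is $-2\phi^{-1}\hat\nabla_\mu\hat\nabla_\nu\phi$. Its trace is
$\nabla^2\Psi=R=2[\phi\hat\nabla^2\phi-(\hat\nabla\phi)^2]$. Using
$\delta_a=\phi\,\hat\delta_a$, we find that (\ref{eom2}) is equivalent to
\begin{align}
\hat\nabla_\mu\hat\nabla_\nu\phi&=h\,\hat g_{\mu\nu},&
2h\phi-(\hat\nabla\phi)^2&=\Lambda_a/2 &&\text{in gap }a,\label{bulk}\\
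\Delta\phi&=0,&\Delta\,\partial_n\phi&=-2\mu_a&&\text{at body }a,\label{jump}
\end{align}
where $h=\frac12\hat\nabla^2\phi$ and $n$ is the rightward $\hat g$-unit normal
to the worldline. The singular parts of the trace and trace-free equations both
give the second condition in (\ref{jump}).

The equations of motion of the bodies now hold automatically. Differentiating
$\Delta\phi=0$ twice along a worldline gives $\Delta h=-2\mu_a\hat k_a$. The
jump of the second equation in (\ref{bulk}) then reads
\begin{equation}
-4\mu_a\left(\phi\hat k_a-\langle\partial_n\phi\rangle\right)
=\tfrac12(\Lambda_a-\Lambda_{a-1}).
\end{equation}
Because $k_a=\phi\hat k_a-\partial_n\phi$, this is
$\langle k_a\rangle=\alpha_a$. It therefore suffices to solve (\ref{bulk}) and
(\ref{jump}) on a flat cylinder.

The canonical theory \cite{circle} foliates spacetime by circles, on each of
which the extrinsic curvature $\tau$ is constant. We take $\tau>0$ to mean
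expansion, and do not require $\tau$ to be monotonic. By an \emph{equilibrium} we
mean a solution with such a foliation in which the momenta $p_a$ all vanish, so
that the worldlines are normal to the slices. The bodies are then motionless in
coordinates with zero shift. References \cite{KM,KM2} ask in addition that they
be motionless in the gauge where the spatial metric $\gamma$ is uniform. This
says that the ratios of their proper separations are constant. We call such
equilibria \emph{rigid}, and shall classify both kinds.

The key step is to show that the slices of any equilibrium are homogeneous with
respect to $\hat g$. Let $\hat u$, $\hat\tau$ and $\hat s$ be their future unit
normal, extrinsic curvature and arc length in that metric. Then
\begin{equation}
\tau=\phi\hat\tau-\partial_{\hat u}\phi .\label{tauhat}
\end{equation}
The off-diagonal part of (\ref{bulk}) gives
$\partial_{\hat s}\partial_{\hat u}\phi=\hat\tau\,\partial_{\hat s}\phi$, so that
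$0=\partial_{\hat s}\tau=\phi\,\partial_{\hat s}\hat\tau$ in each gap. At a body
$\hat u$ is tangent to the worldline, so $\partial_{\hat u}\phi$ is continuous,
and hence so is $\hat\tau$. Thus $\hat\tau$ depends only on the label $t$ of the
slice.

In each gap, flatness requires the lapse $\hat N_0$ of $\hat g$ to obey
\begin{equation}
\partial_{\hat s}^2\hat N_0=\hat\tau^2\hat N_0+d\hat\tau/dt .
\end{equation}
Both $\hat N_0$ and $\partial_{\hat s}\hat N_0=\hat k_a\hat N_0$ are continuous
at the bodies, so this equation holds on the whole circle. The function
$v=\partial_{\hat s}\hat N_0$ then satisfies
$\partial_{\hat s}^2v=\hat\tau^2v$, whence
$\oint[(\partial_{\hat s}v)^2+\hat\tau^2v^2]\,d\hat s=0$. It is therefore
constant, and it vanishes because its mean is zero.

With $\hat N_0$ and $\hat\tau$ uniform, coordinates with zero shift give
$\hat g=-dT^2+S(T)^2d\theta^2$, and flatness makes $S$ linear. Passing to
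conformal time $\eta$ and rescaling the coordinates, we conclude that
\begin{equation}
\hat g=e^{2\lambda\eta}(-d\eta^2+d\theta^2),\qquad
ds^2=\frac{-d\eta^2+d\theta^2}{w^2},\qquad \Psi=2\ln w+2\lambda\eta,
\label{form}
\end{equation}
where $\lambda\in\{0,\pm1\}$ and $w=e^{-\lambda\eta}\phi$. The coordinate
$\theta$ has some period $\ell$, and the bodies sit at fixed values $\theta_a$.
Equations (\ref{bulk}) become
\begin{equation}
w_{\eta\theta}=0,\qquad w_{\eta\eta}+w_{\theta\theta}=\lambda^2w,\qquad
w(w_{\theta\theta}-w_{\eta\eta})+w_\eta^2-w_\theta^2=\Lambda_a/2 .
\label{weq}
\end{equation}
Conditions (\ref{jump}) hold with $w$ in place of $\phi$, and with $n$ normalized
in the metric $-d\eta^2+d\theta^2$.

Consider first $\lambda=\pm1$. The general solution of (\ref{weq}) in gap $a$ is
\begin{equation}
w=A_ae^{\eta}+B_ae^{-\eta}+G_a(\theta),\qquad G_a''=G_a,\qquad
G_a^2-G_a'^2=q_a\equiv4A_aB_a+\Lambda_a/2 .
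\label{gapsol}
\end{equation}
Continuity along the lines $\theta=\theta_a$ forces $A_a=A$ and $B_a=B$ for all
$a$. What remains is to find $\ell$, the $\theta_a$ and a continuous periodic
function $G$ such that
\begin{equation}
G''-G=-2\sum_a\nu_a\,\delta(\theta-\theta_a),\qquad
G^2-G'^2=q_a\ \text{ in gap }a,
\label{match}
\end{equation}
with $\nu_a=\mu_a$. For later use we solve (\ref{match}) for any $\nu_a>0$ and
any real $q_a$.

The first equation has the unique periodic solution
\begin{equation}
G(\theta)=\sum_a\nu_a\,\frac{\cosh(|\theta-\theta_a|-\ell/2)}{\sinh(\ell/2)},
\label{G}
\end{equation}
where $\theta$ and the $\theta_a$ are taken within one period. This is positive,
so the slope $y=G'$ increases strictly across each gap. At body $a$ the slope
drops by $2\nu_a$, while $y^2+q=G^2$ is continuous. These two facts fix its
limits $y_a^+$ from the right and $y_a^-$ from the left:
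\begin{equation}
y_a^\pm=\frac{q_a-q_{a-1}}{4\nu_a}\mp\nu_a .
\label{slopes}
\end{equation}
A solution can therefore exist only if, for every $a$,
\begin{equation}
y_a^+<y_{a+1}^-\qquad\text{and}\qquad
y^2+q_a>0\ \text{ for }\ y_a^+\le y\le y_{a+1}^- .
\label{cond}
\end{equation}
In gap $a$ it must be given by
\begin{equation}
G=\sqrt{y^2+q_a},\qquad d\theta=\frac{dy}{G},\qquad
\theta_{a+1}-\theta_a=\int_{y_a^+}^{y_{a+1}^-}\frac{dy}{\sqrt{y^2+q_a}},
\label{widths}
\end{equation}
and $\ell$ is the sum of these widths. Conversely, when (\ref{cond}) holds,
(\ref{widths}) defines a continuous periodic $G$ with $G'=y$, $y'=G$ and the
required jumps. So (\ref{match}) is solvable if and only if (\ref{cond}) holds,
and the solution is unique up to rotation.

For an equilibrium $y_a^\pm=-\alpha_a\mp\mu_a$, and the first condition in
(\ref{cond}) becomes
\begin{equation}
\alpha_{a+1}-\alpha_a<\frac{\kappa}{4}\,(m_a+m_{a+1}),\qquad a=1,\dots,N .
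\label{exist}
\end{equation}
The second holds whenever $AB$ is large enough. The full solution is
\begin{equation}
ds^2=\frac{-d\eta^2+d\theta^2}{[F(\eta)+G(\theta)]^2},\qquad
\Psi=2\ln(F+G)\pm2\eta,\qquad F=Ae^\eta+Be^{-\eta},\qquad
\tau=-\frac{dF}{d\eta},
\label{sol}
\end{equation}
with $G$ and the positions given by (\ref{G}) and (\ref{widths}) for
$\nu_a=\mu_a$ and $q_a=4AB+\Lambda_a/2$. The constants $A$ and $B$ are
restricted only by (\ref{cond}) and by the requirement that $F+G>0$ on some
slice. The latter is automatic if $A,B>0$.

There remains the exceptional case $\lambda=0$. Now (\ref{weq}) and continuity
give $w=F(\eta)+G(\theta)$, with $G''=-d^2F/d\eta^2=\sigma$ in every gap.
Periodicity of $G'$ requires $\sigma\ell=2\sum_a\mu_a$, so the constant $\sigma$
is positive. We may then use $\tau=-dF/d\eta$ and $y=G'$ as coordinates. The
last equation of (\ref{weq}) gives $2\sigma w=y^2-\tau^2+\Lambda_a/2$, and so
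\begin{equation}
ds^2=\frac{4(-d\tau^2+dy^2)}{(y^2-\tau^2+\Lambda_a/2)^2},\qquad
\Psi=2\ln(y^2-\tau^2+\Lambda_a/2)+\text{const}.
\label{except}
\end{equation}
Continuity of $w$ again gives $y_a^\pm=-\alpha_a\mp\mu_a$. This solution thus
exists precisely when (\ref{cond}) holds with $q_a=\Lambda_a/2$.

We have proved that \emph{for any $\Lambda$ an equilibrium exists if and only if
(\ref{exist}) holds, and every equilibrium is given by (\ref{sol}) or
(\ref{except})}. Condition (\ref{exist}) says that the attraction between
neighbours exceeds their relative electric acceleration. For two bodies it
reduces to $|E_1^2-E_2^2|<\kappa m_1m_2/2$. For neutral bodies it always holds.

The neutral solution is especially simple. By (\ref{cond}) we may write
$4AB+\Lambda/2=b^2$ with $b>0$. Each body lies at the centre of a cell
$|\theta-\theta_a|\le\chi_a$, in which
\begin{equation}
G=b\cosh(\chi_a-|\theta-\theta_a|),\qquad \sinh\chi_a=\frac{\kappa m_a}{4b},
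\label{cell}
\end{equation}
and the cells may be strung together in any order. The proper separation of
neighbours is $l_a+l_{a+1}$, where
\begin{equation}
l_a=\int_0^{\chi_a}\frac{d\theta}{F+b\cosh\theta}
=\frac2c\,\mathrm{arctanh}\left(\sqrt{\frac{F-b}{F+b}}\,
\tanh\frac{\chi_a}{2}\right),\qquad c^2=F^2-b^2=\tau^2-\frac{\Lambda}{2},
\label{la}
\end{equation}
continued analytically when $|F|\le b$. For equal masses and $F>b$, setting
$\xi=\cosh\chi$ gives
\begin{equation}
\tanh cl=\frac{c\sinh\chi}{F\cosh\chi+b}
=c\,\frac{\xi\sqrt{\mu^2+(\xi^2-1)c^2}-\mu}{\mu^2+\xi^2c^2}.
\end{equation}
This is the result of Ref.~\cite{KM}, whose circumference $2L\sqrt\gamma$ is our
$2Nl$.

We next determine which equilibria are rigid. If $A=B=0$ the metric (\ref{sol})
is static, and rigidity is trivial. Such solutions exist for arbitrary neutral
masses whenever $\Lambda>0$. They have $\tau\equiv0$, and so cannot be seen when
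$\tau$ is used as the time. \emph{Every other equilibrium is rigid if and only if
$E_a^2$ is the same in all gaps and $m_{a+2}=m_a$ for all $a$.}

To prove this, note that the length of gap $a$ is
$L_a(F)=\int_{\theta_a}^{\theta_{a+1}}d\theta/(F+G)$, and that $F$ ranges over an
interval. If the $L_a$ have constant ratios there, then by analyticity they have
the same ratios at large $F$. Expanding in $1/F$ shows that the moments
$\int G^j\,d\theta$ of the different gaps have these ratios too, for every
$j\ge0$. By the Weierstrass theorem, the distributions of the values of $G$ in
the different gaps are then proportional.

For both (\ref{sol}) and (\ref{except}) we have $G'^2=P(G)-\Lambda_a/2$, where
$P$ is a nonconstant polynomial common to all gaps. The distribution for gap $a$
thus has the density
\begin{equation}
\frac{n_a(G)}{\sqrt{P(G)-\Lambda_a/2}},
\end{equation}
where $n_a(G)\in\{0,1,2\}$ counts how often the value $G$ is taken. Comparing
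two gaps on an interval where both counts are constant and nonzero shows that
their $\Lambda_a$ agree. Hence $\alpha_a=0$, and $y$ runs from $-\mu_a$ to
$\mu_{a+1}$ across gap $a$. All gaps then have the same minimum of $G$, just
above which $n_a=2$, so the densities are in fact equal. The two downward steps
of $n_a$ occur where $|y|=\mu_a$ and $|y|=\mu_{a+1}$. The unordered pair
$\{m_a,m_{a+1}\}$ is therefore independent of $a$, which means $m_{a+2}=m_a$.
Conversely, under the stated conditions adjacent gaps are mirror images and have
equal lengths at all times.

In particular, two neutral bodies of any masses have a rigid equilibrium at
antipodal points. In Sec.~3 of Ref.~\cite{KM2} this configuration was reported
to violate one field equation, namely
\begin{equation}
\dot\Pi+\partial_1\left[-\frac{N_1\Pi}{\gamma}
+\frac{1}{\kappa\sqrt\gamma}\left(\frac12N_0\Psi'+N_0'\right)\right]=0,
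\label{Pidot}
\end{equation}
where $N_0$, $N_1$ and $\Pi$ are the lapse, the shift and the dilaton momentum.
This is the canonical form of $R=\nabla^2\Psi$, valid in any coordinates, and it
is easily checked in ours. We have $N_1=0$, $N_0=\sqrt\gamma=1/w$ and
$\kappa\Pi=-\sqrt\gamma\,(\tau+\dot\Psi/2N_0)=-\lambda$. Thus $\dot\Pi$ and the
square bracket in (\ref{Pidot}) vanish separately.

The fate of a neutral equilibrium (\ref{sol}) is decided by the sign of $A$. If
$A>0$ the circle collapses in finite proper time as $\eta\to\infty$. If $A=0$ the
metric is static or tends to a static one. If $A<0$ the circumference diverges
as $F\to-b$, and (\ref{sol}) continues to solve the field equations up to the
curve $F+G=0$. The sign of $B$ governs the past in the same way, so that $B>0$
corresponds to a big bang. When $\Lambda\le0$ we have $4AB\ge b^2$ and hence
$|F|\ge b$. The condition $F+b>0$ then forces $A,B>0$, and the universe always
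recollapses.

We turn now to other dilaton theories. Let the bodies be neutral, let $V(\Psi)$
be any smooth function, and let the masses be any smooth positive functions
$m_a(\Psi)$. This is the general setting of the question posed in
Ref.~\cite{KM}. The rescaling $\tilde g=e^{\Psi/2}g$ removes the kinetic term
from (\ref{action}), and replaces $V$ and $m_a$ by $\tilde V=e^{-\Psi/2}V$ and
$\tilde m_a=e^{-\Psi/4}m_a$. With a prime now denoting $d/d\Psi$, and with $n$
normalized in $\tilde g$, the field equations are
\begin{gather}
\tilde\nabla_\mu\tilde\nabla_\nu\Psi=\tilde V\tilde g_{\mu\nu},\qquad
\tilde R=-2\tilde V'\qquad\text{in the gaps},\label{genbulk}\\
\Delta\,\partial_n\Psi=-\kappa\tilde m_a,\qquad
\Delta\tilde k_a=-\kappa\tilde m_a',\qquad
\tilde m_a\langle\tilde k_a\rangle=-\tilde m_a'\langle\partial_n\Psi\rangle
\qquad\text{at body }a.\label{genjump}
\end{gather}
The three conditions (\ref{genjump}) come from varying the metric, the dilaton
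and the worldline respectively. Equations (\ref{genbulk}) have the well known
solution \cite{GKV,generic}
\begin{equation}
d\tilde s^2=-\frac{d\Psi^2}{f}+f\,dx^2,\qquad
f(\Psi)=f_0-2\int_{\Psi_0}^{\Psi}\tilde V\,d\Psi .
\label{vac}
\end{equation}

Choose any $\Psi_0$ and any $f_0>0$, and let $\Psi$ increase from $\Psi_0$ for as
long as $f>0$. We take gap $a$ to be the wedge
\begin{equation}
-X_a(\Psi)\le x\le X_{a+1}(\Psi),\qquad
X_a(\Psi)=\int_{\Psi_0}^{\Psi}
\frac{\kappa\tilde m_a\,d\Psi}{f\sqrt{4f+\kappa^2\tilde m_a^2}},
\label{wedge}
\end{equation}
and join the right edge of gap $a-1$ to the left edge of gap $a$ at equal values
of $\Psi$. The two edges are mirror images, so their induced metrics agree.

Relative to the lines of constant $x$, the edges $x=\pm X_a$ have rapidities
$\pm\rho_a$, where $\sqrt f\sinh\rho_a=\kappa\tilde m_a/2$. Hence
$\partial_n\Psi=\pm\kappa\tilde m_a/2$ on them. We differentiate this along an
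edge. The Hessian of $\Psi$ is proportional to the metric and drops out, leaving
$\tilde k_a\,d\Psi/d\tilde s=\pm\frac12\kappa\tilde m_a'\,d\Psi/d\tilde s$, so
that $\tilde k_a=\pm\kappa\tilde m_a'/2$. The upper sign applies to the left of
the body and the lower sign to its right, so all three conditions
(\ref{genjump}) hold. We thus have an exact closed universe for every potential
and all masses. It starts from a big bang at $\Psi=\Psi_0$, and the forces on
the two sides of each body cancel at all times.

To obtain an equilibrium in the full sense of Ref.~\cite{KM} we must also supply
the foliation. Suppose that $m_{a+2}(\Psi)=m_a(\Psi)$, which includes equal
masses for every $N$. Adjacent wedges are then mirror images. It is enough to
foliate one of them by arcs that have constant extrinsic curvature in $g$ and are
normal to both edges, since reflection closes these arcs into slices.

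The metric $g=e^{-\Psi/2}\tilde g$ and the edges of the wedge extend smoothly
through its vertex. There the edges have relative rapidity
$\rho=\rho_1+\rho_2>0$. Choose coordinates centred on the vertex, in which $g$ is
Minkowskian and the left edge is at rest at that point, and magnify all lengths
by $1/r$. The magnified metric and edges depend smoothly on $r$. At $r=0$ they
form the flat wedge $0\le Z^1\le Z^0\tanh\rho$.

From the point at unit magnified proper time on the left edge, launch normally
the curve of constant extrinsic curvature $K$. For $(r,K)$ near $(0,1)$ it meets
the right edge transversally. The rapidity $J(r,K)$ of its normal relative to
that edge is therefore a smooth function. At $r=0$ the curve is
\begin{equation}
(Z^0,Z^1)=\left(1+\frac{\cosh\psi-1}{K},\ \frac{\sinh\psi}{K}\right),
\end{equation}
where $\psi$ is the rapidity of its normal. It reaches the right edge when
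$\sinh(\psi-\rho)=(K-1)\sinh\rho$, and $J=\psi-\rho$ there. Hence $J(0,1)=0$ and
$\partial_KJ(0,1)=\sinh\rho\neq0$. The implicit function theorem provides a
smooth $K(r)$, with $K(0)=1$, for which $J=0$.

We now undo the magnification and use hyperbolic polar coordinates about the
vertex. The arcs have radius $r[1+O(r)]$ and angle $\rho\zeta+O(r)$, where
$0\le\zeta\le1$ is proportional to arc length and the error terms are smooth.
At $r=0$ this map of $(r,\zeta)$ is injective in $\zeta$ and has nonzero
Jacobian. The arcs therefore foliate the wedge near its vertex, and their
extrinsic curvature $\tau=K(r)/r$ is monotonic for small $r$. On the closed
slices all momenta vanish and all gaps have the same length. Consequently
\emph{for every potential, every $N$, and equal or alternating mass functions,
the solution (\ref{vac}), (\ref{wedge}) is a rigid equilibrium on an interval
$\tau_0<\tau<\infty$ that begins at the big bang}.

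Finally we return to $R=T$ theory and perturb the equilibrium (\ref{sol}), with
$N\ge2$. Fix a slice $\eta=\eta_0$ on which $w>0$. By a perturbation of size
$\varepsilon$ we mean a solution with the same $m_a$ and $E_a$ whose Cauchy data
on some closed slice are within $\varepsilon$ of those on $\eta=\eta_0$. The data
are the momenta of the bodies and, gap by gap, the induced metric, the extrinsic
curvature, and $\Psi$ with its first derivatives. No symmetry is assumed.

The perturbed metric $\hat g$ is still flat, so the slice can be unrolled into
the Minkowski plane. Its curvature there is given by (\ref{tauhat}). One period
of it is therefore $O(\varepsilon)$-close, together with its tangent, to the
unperturbed arc of a hyperbola. The isometry that identifies its two ends is
close to a boost of rapidity $\ell\ne0$, and so is itself a boost about a nearby
point. Centring hyperbolic polar coordinates on this point restores the form
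(\ref{form}), with the same $\lambda$ and a slightly different period.

In each gap $w$ is then given by (\ref{gapsol}). The values of $w$, $w_\eta$ and
$w_\theta$ at one point fix $w_{\theta\theta}-w_{\eta\eta}$ through (\ref{weq}),
and hence fix the coefficients of $e^{\pm\eta}$ and $e^{\pm\theta}$. These
coefficients therefore change by $O(\varepsilon)$. Write
$\Delta A_a=A_a-A_{a-1}$, and similarly for $B_a$ and $G_a$. In equilibrium
$\Delta G_a=-2\mu_a\sinh(\theta-\theta_a)$. After the perturbation we can still
write $\Delta G_a=-2\nu_a\sinh(\theta-\theta_a)$, with $\nu_a$ close to $\mu_a$
and with $\theta_a$ slightly shifted.

The worldline of body $a$ is the curve $\Delta w=0$. On this curve
\begin{equation}
(\partial_\theta\Delta w)^2-(\partial_\eta\Delta w)^2
=4\nu_a^2+4\,\Delta A_a\,\Delta B_a ,
\end{equation}
and $\partial_\theta\Delta w<0$. Condition (\ref{jump}) holds exactly when the
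right side equals $4\mu_a^2$, which also makes the curve timelike. The motion is
therefore
\begin{equation}
\theta=\Theta_a(\eta)=\theta_a+\mathrm{arcsinh}\,
\frac{\Delta A_a\,e^{\eta}+\Delta B_a\,e^{-\eta}}{2\nu_a},\qquad
\nu_a=\sqrt{\mu_a^2-\Delta A_a\,\Delta B_a}.
\label{motion}
\end{equation}
The functions $G_a$, joined at the points $\theta_a$, solve (\ref{match}) with
these $\nu_a$ and with the $q_a$ of (\ref{gapsol}). They are thus given by
(\ref{slopes}) and (\ref{widths}), and extended beyond
$[\theta_a,\theta_{a+1}]$ as solutions of $G_a''=G_a$.

Conversely, the inequalities (\ref{cond}) are strict, so the $2N$ constants
$A_a$ and $B_a$ may be chosen freely near $A$ and $B$. Equations (\ref{form}),
(\ref{gapsol}) and (\ref{motion}) are thus the general solution near
equilibrium. They are exact for as long as $w>0$ and no two bodies have met.
There are three cases to consider.

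Suppose first that $A<0$ and that every $\Lambda_a$ is positive. For neutral
bodies the second condition follows from the first, as we saw above. Choose
$\eta_1>\eta_0$ such that the unperturbed $F+G$ is negative on all of
$\eta=\eta_1$. On the compact interval $[\eta_0,\eta_1]$, eq.~(\ref{motion})
gives
\begin{equation}
\Theta_a-\theta_a=O(\varepsilon),\qquad d\Theta_a/d\eta=O(\varepsilon),
\label{stable}
\end{equation}
so the worldlines stay apart for small $\varepsilon$. The perturbed $w$ is also
negative at $\eta_1$, so the spacetime ends earlier, at $w=0$. There (\ref{weq})
gives $w_\eta^2-w_\theta^2=\Lambda_a/2>0$, and the boundary is spacelike. The
proper time $\int[1-(d\Theta_a/d\eta)^2]^{1/2}d\eta/w$ diverges at it, because
$w$ has bounded derivatives. Hence (\ref{stable}) holds uniformly throughout the
infinite life of every body, and the equilibrium is nonlinearly stable to the
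future.

Suppose next that $A>0$. The unperturbed $w$ is positive for all $\eta\ge\eta_0$,
since $F$ is positive if $B\ge0$ and increasing if $B<0$. Moreover
$we^{-\eta}\to A$, so $w$ lies between two positive multiples of $e^\eta$. By
(\ref{motion}), $e^{\pm\Theta_a}=e^{\pm\theta_a}+O(\varepsilon e^\eta)$. At any
point of a perturbed gap, $w$ therefore differs by $O(\varepsilon e^\eta)$ from
the unperturbed $w$ at the nearest point of the unperturbed gap with the same
$\eta$. For small $\varepsilon$ the perturbed $w$ thus remains positive and
comparable to $e^\eta$ for as long as the bodies keep their order.

If all the $A_a$ are equal, (\ref{stable}) holds for all $\eta\ge\eta_0$, and the
bodies do not meet before the final collapse. Otherwise the $\Delta A_a$ take
both signs, because they sum to zero. Some $\Theta_a$ then tends to $+\infty$
and another to $-\infty$. Bodies that keep their order differ in $\theta$ by less
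than $\ell$, so two of them must meet at a finite $\eta$, while the circle still
has nonzero size. By (\ref{motion}) this first happens when
$e^{\eta}\max_a|\Delta A_a|$ reaches order one, so that the circumference is of
order $\max_a|\Delta A_a|$. The equilibrium is unstable, and the perturbations
that avoid an encounter form a submanifold of codimension exactly $N-1$.

The case $A=0$, which includes the static solutions, is a limit of equilibria
with $A>0$. Arbitrarily small perturbations again make two bodies meet, so it is
unstable as well.

We conclude that \emph{a neutral equilibrium (\ref{sol}) of two or more bodies
is stable if and only if $A<0$, that is, if and only if it expands without
bound}. For $\Lambda\le0$ none is stable, while for every $\Lambda>0$ stable
equilibria exist for all masses. A universe that begins with a big bang has
$B>0$, and since $4AB=b^2-\Lambda/2$ it is stable exactly when
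\begin{equation}
\Lambda>2b^2=\frac{\kappa^2m_a^2}{8\sinh^2\chi_a}.
\end{equation}
For the equal-mass solution of Ref.~\cite{KM} the threshold is
$\Lambda=\kappa^2m^2/[8(\xi^2-1)]$. This confirms, and makes precise, the
expectation expressed there that a large enough $\Lambda$ prevents clumping.

Several questions remain. Our stability analysis does not cover the exceptional
solution (\ref{except}), or charged equilibria with $A<0$ and some
$\Lambda_a\le0$. For a general potential we have established the foliation by
constant $\tau$ only for equal or alternating masses, and only for
$\tau>\tau_0$. Lastly, we have followed the unstable solutions only up to the
first encounter. Continuing them through successive crossings would show how
structure grows in a collapsing circle, and would bear on the formation of black
holes anticipated in Ref.~\cite{KM} for $\Lambda<0$.

\end{document}
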